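\documentclass{amsart}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\bs}{\backslash}
\newcommand{\sE}{\mathsf E}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}

\title[Wandering directions and $L^2$-eigenvalues]{Wandering directions and absence of $L^2$-eigenvalues for higher rank locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
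Weich and Wolf proved that a locally symmetric space $\G\bs G/K$ has no principal joint $L^2$-eigenvalues if $\G$ has a wandering point at infinity. We extend this to all eigenvalues: each joint $L^2$-eigenvalue forces a closed hemisphere of the Tits boundary to be free of wandering directions. It follows that in higher rank no Anosov, relatively Anosov or transverse subgroup admits any joint $L^2$-eigenvalue, whether it is tempered or not. We also show that a wandering point in the geodesic boundary makes the principal spectrum absolutely continuous. For transverse subgroups of simple groups of rank at least three, outside a short list of parabolic types, we deduce that the Laplacian has purely absolutely continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The $L^2$-eigenvalues of the Laplacian on a hyperbolic surface are of two kinds, principal ($\geq 1/4$) and complementary ($<1/4$). Patterson \cite{Pat75} showed that a geometrically finite surface of infinite area has none of the first kind, and Lax and Phillips \cite{LP82} extended this to higher dimensions. Eigenvalues of the second kind do occur on such surfaces, as soon as the critical exponent exceeds $1/2$. We will see that for the higher rank counterparts of these surfaces both kinds disappear.

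Let $X=G/K$ be a symmetric space of non-compact type and $\G\subset G$ a discrete torsion-free subgroup. The characters $\chi_\lambda$ of the algebra $\D(X)$ of invariant differential operators are parametrized by $\lambda\in\mf a_\C^*/W$ (see Section~\ref{sec:prelim} for the notation). One calls $\lambda$ a \emph{joint $L^2$-eigenvalue} if some non-zero $f\in L^2(\G\bs X)$ satisfies $Df=\chi_\lambda(D)f$ for all $D\in\D(X)$. It is \emph{principal} if $\Re\lambda=0$ and \emph{complementary} otherwise.

Weich and Wolf \cite{WW23} proved that there are no principal eigenvalues if $\G$ has a wandering point in the boundary of the geodesic or the maximal Satake compactification. This applies to all Anosov subgroups in higher rank. Complementary eigenvalues have since been excluded in two ways. The first is temperedness of $L^2(\G\bs G)$, which rules out the whole complementary spectrum. After work of Edwards and Oh \cite{EO22}, it was proved for most Borel Anosov subgroups by Lutsko, Weich and Wolf \cite{LWW}, and by Wolf \cite{Wol25} for subgroups that are Anosov for two simple roots not exchanged by the opposition involution. This approach cannot cover all Anosov subgroups, since Fr\k aczyk and Oh \cite{FO24} found Zariski dense ones that are not tempered. The second way uses positivity. Edwards, Fr\k aczyk, Lee and Oh \cite{EFLO} showed that the bottom of the spectrum is not an eigenvalue if $G$ has no rank one factors and $\G$ is Zariski dense of infinite covolume. They ask whether such a space can carry any $L^2$-eigenfunction of the Laplacian.

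Our main theorem restricts every eigenvalue. It is formulated in terms of the geodesic boundary $X(\infty)$, its Tits angle metric $\angle$, and the following notion.

\begin{definition}
A point $v\in X(\infty)$ is a \emph{wandering direction} if there are a geodesic ray $c$ ending at $v$ and a neighborhood $V$ of $e$ in $G$ such that the tube $V\cdot c([0,\infty))$ meets only finitely many of its $\G$-translates.
\end{definition}

Every boundary point of the geodesic or the maximal Satake compactification is the limit of a geodesic ray, and $G$ acts continuously on both. Hence the hypothesis of \cite{WW23} provides a wandering direction.

\begin{theorem}\label{thm:main}
Let $\G\subset G$ be a discrete torsion-free subgroup.
\begin{enumerate}[(i)]
\item Let $\lambda$ be a joint $L^2$-eigenvalue on $\G\bs X$. If $\Re\lambda=0$, there is no wandering direction. If $\Re\lambda\neq0$, there is a point $z\in X(\infty)$ of type $\Re\lambda$ such that
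\[
\angle(z,v)>\pi/2\quad\text{for every wandering direction }v.
\]
\item Suppose that the action of $\G$ on $X\cup X(\infty)$ has a wandering point in $X(\infty)$, or that its action on the Furstenberg boundary $G/P$ has a wandering point. Then the joint spectral measure of $\D(X)$ on $L^2(\G\bs X)$ is absolutely continuous on $i\mf a^*$.
\end{enumerate}
\end{theorem}

The first case of (i) contains the theorem of \cite{WW23}. In rank one the Tits ball of radius $\pi/2$ is a single point, which leaves room for complementary eigenvalues. In higher rank it contains connected hemispheres, and this has strong consequences for the \emph{$\Theta$-transverse} subgroups. Here $\Theta$ is a non-empty set of simple roots that is invariant under the opposition involution. This class, recalled in Section~\ref{sec:transverse}, contains the Anosov and the relatively Anosov subgroups together with all their subgroups.

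We call $\Theta$ \emph{exceptional} if it is the set of simple roots not orthogonal to some dominant root, or if it is $\{\alpha_1\}$ in type $D_n$ ($n\ge3$, with $D_3=A_3$, up to diagram automorphisms), or $\{\alpha_3\}$ in type $B_3$, $C_3$ or $BC_3$.

\begin{theorem}\label{thm:transverse}
Let $G$ have real rank at least two and let $\G$ be a torsion-free $\Theta$-transverse subgroup.
\begin{enumerate}[(i)]
\item There are no joint $L^2$-eigenvalues on $\G\bs X$, principal or complementary.
\item Suppose that $G$ is simple of real rank at least three and that $\Theta$ is not exceptional. Then $L^2(\G\bs G)$ is tempered and the joint spectral measure is absolutely continuous on $i\mf a^*$. In particular, the Laplacian of $\G\bs X$ has purely absolutely continuous spectrum and no $L^2$-eigenfunction.
\end{enumerate}
\end{theorem}

Part (i) settles the question of joint eigenvalues for all Anosov subgroups, including those of \cite{FO24}. Part (ii) gives a negative answer to the question of \cite{EFLO} for the groups it covers. For example, it applies to all Borel Anosov subgroups of simple groups of rank at least three, and to all $P_k$-Anosov subgroups of $SL_n(\R)$ with $n\geq5$ and $2\le k\le n-2$. Even the temperedness of the latter groups is not covered by \cite{LWW,Wol25}.

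One would like to assume nothing but infinite volume. In \cite{WW23} it is left open whether this excludes principal eigenvalues, even for surfaces. It does not: Section~\ref{sec:surface} gives a counterexample in rank one, and hence for products. For simple $G$ of higher rank we do not settle this question, nor that of \cite{EFLO} for arbitrary Zariski dense subgroups. Without a dynamical hypothesis we only obtain Proposition~\ref{prop:tempered}, which concerns tempered subgroups.

\emph{Outline of the proof and the article.}
As in \cite{WW23}, the analytic input consists of the asymptotic expansions and the unique continuation theorem of van den Ban and Schlichtkrull \cite{vdBS87,vdBS89}. To a joint eigenfunction $f$ we attach a function $h$ on $X(\infty)$, the exponential growth rate of $e^{\rho}f$ in a given direction after smoothing. Unique continuation for the Levi subgroups shows that $h$ is continuous across the walls. Its linear pieces all have slope $\|\Re\lambda\|$, so $\arccos(h/\|\Re\lambda\|)$ is $1$-Lipschitz for the Tits metric. Thus $h\geq0$ on a hemisphere (Section~\ref{sec:growth}). Related propagation arguments for boundary values appear in \cite{OM84,vdBS89}.

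On the other hand, square integrability forces $h<0$ in wandering directions. We prove this with the test functions of Section~\ref{sec:moderate}. They apply equally to generalized eigenfunctions, in the spirit of Bernstein \cite{Ber88}, and this yields absolute continuity (Section~\ref{sec:absence}). Section~\ref{sec:examples} treats the examples. There we adapt the description of domains of discontinuity due to Kapovich, Leeb and Porti \cite{KLP18,KL18}, see also \cite{GW12}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric spaces}
Let $G=KAN$ be a connected non-compact semisimple Lie group with finite center. Put $o=eK$, $M=Z_K(A)$, $P=MAN$ and $r=\dim\mf a$. We write $\Pi$ for the simple restricted roots, $\mf a_+$ for the open Weyl chamber, $W$ for the Weyl group, $\rho$ for the half sum of the positive roots with multiplicities, and $\ov N$ for the group opposite to $N$. The Killing form identifies $\mf a$ with $\mf a^*$.

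For $I\subsetneq\Pi$ let $\mf a_I=\bigcap_{\alpha\in I}\ker\alpha$ and $\mf a^I=\mf a_I^\perp$. Let $\mf a_{I,+}\subset \mf a_I$ be the cone on which the roots in $\Pi\smallsetminus I$ are positive, and $\mf a^I_+\subset\mf a^I$ the cone on which the roots in $I$ are positive. The standard parabolic subgroup is $P_I=L_IN_I$, where $L_I=Z_G(\mf a_I)=M_IA_I$. Put $K_I=K\cap L_I$ and $X_I=M_I/K_I$.

\subsection{Invariant differential operators}
We refer to \cite[Ch.~II, IV]{Hel84} for this subsection. Let $E_\lambda$ be the joint eigenspace of $\D(X)$ in $C^\infty(X)$ for the character $\chi_\lambda$, and $\phi_\lambda\in E_\lambda$ the spherical function. For $k\in\mathcal K:=C_c^\infty(K\bs G/K)$ put $T_kf(x)=\int_Gf(xy)k(y)\,dy$. A locally integrable function on $X$ belongs to $E_\lambda$ if and only if $T_kf=\hat k(\lambda)f$ for all $k\in\mathcal K$, where
\begin{equation}\label{eq:abel}
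\hat k(\lambda)=\int_Gk\,\phi_\lambda=\int_{\mf a}\mathcal Ak(H)e^{\lambda(H)}dH,\qquad \mathcal Ak(H)=e^{\rho(H)}\int_{\ov N}k(\bar ne^H)\,d\bar n .
\end{equation}
The Abel transform $\mathcal A$ maps $\mathcal K$ onto $C_c^\infty(\mf a)^W$.

The \emph{joint spectral measure} is the projection valued measure $\sE$ on $\mf a_\C^*/W$ for which $T_k=\int\hat k\,d\sE$ on $L^2(\G\bs X)$. Its atoms are the joint $L^2$-eigenvalues, and the Laplacian equals $\int(\|\rho\|^2-\langle\lambda,\lambda\rangle)\,d\sE$. The representation $L^2(\G\bs G)$ is tempered if and only if $\sE$ is carried by $i\mf a^*$ \cite{LWW}.

\subsection{Geodesic compactification}
For $g\in G$ and a unit vector $u\in\mf a$ let $g\cdot u\in X(\infty)$ be the endpoint of the ray $t\mapsto ge^{tu}o$. Every point is of this form with a unique $u\in\ov{\mf a_+}$, called its \emph{type}. We also use this word for the positive multiples of the vectors in $Wu$. If $u\in\mf a_{I,+}$, the stabilizer of $e\cdot u$ is $P_I$. For a \emph{chamber} $\sigma=gP$ and $u\in\ov{\mf a_+}$ we put $\sigma(u)=g\cdot u$.

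For fixed $g$ the points $g\cdot u$ form a sphere of dimension $r-1$, called an \emph{apartment}. Any two points lie in a common apartment, and $\cos\angle(g\cdot u,g\cdot u')=\langle u,u'\rangle$. The metric $\angle$ is $G$-invariant and lower semicontinuous for the topology of $X(\infty)$, see \cite{Ebe96}. Recall that a point is \emph{wandering} for an action of $\G$ if it has a neighborhood meeting only finitely many of its translates.

\begin{lemma}\label{la:flag}
If $\sigma$ is wandering in $G/P$ and $u\in\mf a_+$, then $\sigma(u)$ is wandering in $X\cup X(\infty)$.
\end{lemma}

\begin{proof}
Otherwise there are distinct $\gamma_n\in\G$ and points $x_n\in X$ such that $x_n$ and $\gamma_nx_n$ tend to $\sigma(u)$. Write $x_n=k_ne^{Y_n}o$ and $\gamma_nk_ne^{Y_n}=k_n'e^{Y_n'}l_n$ in Cartan coordinates. Then $k_nP$ and $k_n'P$ tend to $\sigma$, and all simple roots tend to infinity on $Y_n$ and $Y_n'$. We may assume $l_n\to l$. Choose $\eta\in G/P$ such that $\eta$ and $l\eta$ lie in the open dense set $\ov NP/P$. Then $k_ne^{Y_n}\eta$ and $\gamma_nk_ne^{Y_n}\eta$ both tend to $\sigma$, a contradiction.
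\end{proof}

\subsection{Asymptotic expansions}
Let $C^\infty_\tau(G)$ be the Fr\'echet space of smooth functions all of whose left derivatives are $O(e^{\tau d(o,go)})$. Put $E_\lambda^\infty=\bigcup_\tau E_\lambda\cap C_\tau^\infty(G)$. Let $E_\lambda^*$ be the space of $f\in E_\lambda$ of \emph{moderate growth}, that is, with $f(x)=O(e^{\tau d(o,x)})$ for some $\tau$.

\begin{theorem}[{\cite[Thm.~3.5]{vdBS87}, \cite[Thms.~1.5, 3.1, 4.1]{vdBS89}}]\label{thm:vdBS}
Let $F\in E_\lambda^\infty$ and $I\subsetneq\Pi$.
\begin{enumerate}[(a)]
\item There are unique functions $F_{I,\eta}\in C^\infty(G)$ such that $e^{-\eta(H)}F_{I,\eta}(ge^H)$ is a polynomial in $H\in\mf a_I$ of bounded degree and
\[
F(ge^{tH})\sim\sum_\eta F_{I,\eta}(ge^{tH}),\qquad t\to\infty,
\]
locally uniformly in $H\in\mf a_{I,+}$. Here $\eta$ runs through $S_I-\N_0\Pi|_{\mf a_I}$, where $S_I$ is a finite set depending only on $\lambda$ and $I$, and $S_\emptyset=W\lambda-\rho$. The map $F\mapsto F_{I,\eta}$ commutes with left translations and sends $E_\lambda\cap C_\tau^\infty(G)$ continuously into some $C_{\tau'}^\infty(G)$.
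\item Put $F_\xi=F_{\emptyset,\xi}$, and $F_{I,\eta}=0$ for all other $\eta$. Then for $H\in\mf a^I_+$
\[
F_{I,\eta}(ge^{tH})\sim\sum_{\xi|_{\mf a_I}=\eta}F_\xi(ge^{tH}),\qquad t\to\infty.
\]
\item If all $F_\xi$ vanish on some non-empty open subset of $G$, then $F=0$.
\end{enumerate}
The expansion for $I=\emptyset$, with a suitable finite set $S_\emptyset$, and statement (c) also hold for every $F\in C_\tau^\infty(G)$ that is right $K$-invariant and annihilated by an ideal of finite codimension in $\D(X)$.
\end{theorem}

The sign $\sim$ means that, for every $\kappa$, subtracting the finitely many terms with $\Re\eta(H)\geq\kappa$ leaves $O(e^{\kappa't})$ for some $\kappa'<\kappa$. In the notation of \cite{vdBS89,WW23} one has $F_{I,\eta}(g)=p_{I,\eta}(F,g,0)$. By uniqueness $F_{I,\eta}$ is right $K_I$-invariant.

We will also use an elementary fact on finite sums $p(t)=\sum_\zeta q_\zeta(t)e^{\zeta t}$ with polynomials $q_\zeta$ and $\Re\zeta\ge0$. If $p\neq0$, then
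\begin{equation}\label{eq:exppoly}
\liminf_{T\to\infty}\frac1T\int_T^{2T}|p(t)|^2dt>0,
\end{equation}
and these means grow exponentially if a term with $\Re\zeta>0$ is present.

\section{Moderate growth and test functions}\label{sec:moderate}

For $\Psi\in C_c(X)$ put $\Psi^\G=\sum_{\gamma}\Psi\circ\gamma$. If $\Psi$ is supported in a set that meets at most $n_0$ of its $\G$-translates, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:fold}
\|\Psi^\G\|^2_{L^2(\G\bs X)}\le n_0\|\Psi\|^2_{L^2(X)}.
\end{equation}
The first statement of the next lemma is from \cite{WW23}. The second is the usual construction of generalized eigenfunctions, compare \cite{Ber88}.

\begin{lemma}\label{la:gen}
Joint $L^2$-eigenfunctions have moderate growth. Moreover, let $\varphi\in L^2(\G\bs X)$ and $\nu=\langle\sE(\cdot)\varphi,\varphi\rangle$. Then there is a measurable family $f_\lambda\in E_\lambda^*\smallsetminus\{0\}$, defined for $\nu$-almost all $\lambda$, such that
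\begin{equation}\label{eq:bessel}
\int\Big|\int_Xf_\lambda\Psi\Big|^2d\nu(\lambda)\le\|\Psi^\G\|^2_{L^2(\G\bs X)}\qquad\text{for all }\Psi\in C_c(X).
\end{equation}
\end{lemma}

\begin{proof}
The ball $B(x,R)$ covers a point of $\G\bs X$ at most $\#\{\gamma:d(o,\gamma o)\le2R+2d(o,x)\}$ times. This number grows at most exponentially in $d(o,x)$. Hence there is $\tau$ such that
\begin{equation}\label{eq:pointwise}
|T_kF(x)|\le C_ke^{\tau d(o,x)}\|F\|_{L^2(\G\bs X)}\qquad(k\in\mathcal K).
\end{equation}
Choosing $k$ with $\hat k(\lambda)\ne0$ proves the first statement.

The map $Um=(\int m\,d\sE)\varphi$ is an isometry from $L^2(\nu)$ into $L^2(\G\bs X)$. Partition $\mf a^*_\C/W$ into countably many Borel sets $Z$, on each of which some $k\in\mathcal K$ has $|\hat k|\ge1/2$. For $m$ supported in $Z$ we have $Um=T_kU(m/\hat k)$. By \eqref{eq:pointwise} and the Riesz representation theorem,
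\[
Um(x)=\int_Zm(\lambda)f_\lambda(x)\,d\nu(\lambda),\qquad\int_Z|f_\lambda(x)|^2d\nu(\lambda)\le Ce^{2\tau d(o,x)},
\]
with a kernel that we can choose jointly measurable. By Fubini's theorem there is $\tau'$ such that $f_\lambda e^{-\tau'd(o,\cdot)}\in L^2(X)$ for almost all $\lambda$.

Applying $T_{k'}Um=U(\hat k'm)$ to a countable dense set of $k'\in\mathcal K$ shows that $f_\lambda\in E_\lambda$ almost everywhere. Moderate growth follows from $f_\lambda=T_kf_\lambda/\hat k(\lambda)$. Since $U$ is injective, $f_\lambda\ne0$ almost everywhere. Finally, \eqref{eq:bessel} follows by duality from $|\int_XUm\cdot\Psi|\le\|m\|\,\|\Psi^\G\|$.
\end{proof}

For $f\in E_\lambda^*$ and $\omega\in C_c^\infty(G)$ put
\[
f_\omega(x)=\int_G\omega(y)f(yx)\,dy .
\]
Then $f_\omega\in E_\lambda^\infty$. Call a non-empty open set $O\subset G$ \emph{small} if $O^{-1}O$ is relatively compact in the open set $\ov NMAN$. Given a small set $O$, a function $\omega\in C_c^\infty(O)$, a kernel $k\in\mathcal K$ and a unit vector $u\in\ov{\mf a_+}$, we define
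\[
\Psi_t(x)=e^{t\rho(u)}\int_G\omega(y)\,k(e^{-tu}y^{-1}x)\,dy,\qquad t\ge0 .
\]
A change of variables gives, for $f\in E_\lambda^*$,
\begin{equation}\label{eq:pairing}
\int_Xf\,\Psi_t=\hat k(\lambda)\,e^{t\rho(u)}f_\omega(e^{tu}).
\end{equation}

\begin{lemma}\label{la:test}
\begin{enumerate}[(a)]
\item If $\supp k$ is close enough to $K$, depending only on $\omega$ and $O$, then $\supp\Psi_t\subset Oe^{tu}o$ for all $t\ge0$.
\item The norms $\|\Psi_t\|_{L^2(X)}$ are bounded in $t$.
\item If $u\in\mf a_+$, then $\limsup_{t\to\infty}\|\Psi_t\|^2_{L^2(X)}\le C_\omega\int_{i\mf a^*}|\hat k|^2$, with $C_\omega$ independent of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points near $o$ have the form $\bar po$ with $\bar p\in\ov NA$ near $e$, and then $e^{tu}\bar pe^{-tu}$ is near $e$ uniformly in $t\geq0$. This gives (a).

Put $\Phi(y)=\int\omega(y')\ov{\omega(y'y)}\,dy'$ and $k_1=k*k^*$. Then $\Phi$ is supported in $O^{-1}O$, we have $\hat k_1=|\hat k|^2$ on $i\mf a^*$, and
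\[
\|\Psi_t\|^2=e^{2t\rho(u)}\int_G\Phi(y)\,k_1(e^{-tu}ye^{tu})\,dy .
\]
Write $y=\bar nme^Hn$, so that $dy=e^{2\rho(H)}d\bar n\,dm\,dH\,dn$, and replace $\bar n$ by $e^{tu}\bar ne^{-tu}$. The Jacobian is $e^{-2t\rho(u)}$, hence
\[
\|\Psi_t\|^2=\int\Phi(e^{tu}\bar ne^{-tu}me^Hn)\,k_1(\bar nme^He^{-tu}ne^{tu})\,e^{2\rho(H)}d\bar n\,dm\,dH\,dn .
\]
The first factor confines $H$ and $n$ to compact sets. The second factor then confines $\bar n$ to a compact set independent of $t$. This gives (b). For $u\in\mf a_+$ the integral converges to
\[
\int\Phi(me^Hn)\,e^{\rho(H)}\mathcal Ak_1(H)\,dm\,dH\,dn .
\]
Fourier inversion in \eqref{eq:abel} gives $|\mathcal Ak_1|\le C\int_{i\mf a^*}|\hat k|^2$, and (c) follows.
\end{proof}

\section{Growth of eigenfunctions at infinity}\label{sec:growth}

No discrete group appears in this section. Fix $f\in E_\lambda^*\smallsetminus\{0\}$. Its expansion coefficients are the distributions on $G$ defined by $\langle f_{I,\eta},\omega\rangle=(f_\omega)_{I,\eta}(e)$, and we write $f_\xi=f_{\emptyset,\xi}$. They satisfy
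\[
(f_\omega)_{I,\eta}(g)=\langle f_{I,\eta},\omega(\,\cdot\,g^{-1})\rangle .
\]
Thus $f_{I,\eta}$ vanishes on an open set $\Omega$ if and only if $(f_\omega)_{I,\eta}(g)=0$ whenever $(\supp\omega)g\subset\Omega$. By taking $\omega$ supported near $e$, the vanishing statements of the next two lemmas pass from $E_\lambda^\infty$ to $f$. So does Theorem~\ref{thm:vdBS}(c). We therefore prove them for $F\in E_\lambda^\infty$.

\subsection{Propagation along the walls}
Let $D\in\D(X)$. Modulo $\mathcal U(\mf g)\mf k$ we can write $D=D_I+\sum_jY_j$. Here $D_I\in\mathcal U(\mf l_I)$, and $Y_j\in\bar{\mf n}_I\,\mathcal U(\bar{\mf n}_I+\mf l_I)$ has $\mf a_I$-weight $-\beta_j$ with $0\neq\beta_j\in\N_0\Pi|_{\mf a_I}$. If $R$ denotes right differentiation, then for $H\in\mf a_I$
\[
\chi_\lambda(D)F(ge^H)=\Big(R(D_I)+\sum_je^{-\beta_j(H)}R(Y_j)\Big)\big[F(\,\cdot\,e^H)\big](g).
\]
At a fixed point $g$ a right derivative equals a left derivative, so the expansion may be differentiated term by term. Comparing coefficients gives
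\begin{equation}\label{eq:recursion}
\chi_\lambda(D)F_{I,\eta}=R(D_I)F_{I,\eta}+\sum_jR(Y_j)F_{I,\eta+\beta_j}.
\end{equation}
Under the Harish-Chandra isomorphisms, the map $D\mapsto D_I\in\D(L_I/K_I)$ is, up to a shift, the inclusion of the $W$-invariant polynomials in those invariant under the Weyl group of $L_I$. Hence the operators $D_I-\chi_\lambda(D)$ generate an ideal of finite codimension in $\D(L_I/K_I)$.

\begin{lemma}\label{la:leading}
Let $\Omega\subset G$ be open and $\Xi\subset W\lambda$. If $F_{\mu-\rho}=0$ on $\Omega$ for all $\mu\in W\lambda\smallsetminus\Xi$, then $F_\xi=0$ on $\Omega$ whenever $\xi+\rho\notin\Xi-\N_0\Pi$.
\end{lemma}

\begin{proof}
Take a counterexample $\xi$ that is maximal for the order defined by $\N_0\Pi$. Then \eqref{eq:recursion} gives $R(D_\emptyset)F_\xi=\chi_\lambda(D)F_\xi$ on $\Omega$. Since $F_\xi$ is a generalized eigenfunction of $R(\mf a)$ of weight $\xi$, this forces $\chi_{\xi+\rho}=\chi_\lambda$. So $\xi+\rho\in W\lambda\smallsetminus\Xi$, a contradiction.
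\end{proof}

\begin{lemma}\label{la:wall}
Let $\Omega\subset G$ be open, $u\in\mf a_{I,+}$ and $\kappa\in\R$. The following are equivalent:
\begin{enumerate}[(1)]
\item $F_\xi=0$ on $\Omega$ whenever $\Re\xi(u)\ge\kappa$;
\item $F_{I,\eta}=0$ on $\Omega$ whenever $\Re\eta(u)\ge\kappa$;
\item $F_{I,\eta}=0$ on $\Omega L_I$ whenever $\Re\eta(u)\ge\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (3) implies (2). It implies (1) by Theorem~\ref{thm:vdBS}(b) and the uniqueness of the expansion.

Assume (1) or (2). Only finitely many exponents satisfy $\Re\eta(u)\ge\kappa$, and we prove (3) by descending induction on $\Re\eta(u)$. Since $\beta_j(u)>0$, the last sum in \eqref{eq:recursion} vanishes on the open set $\Omega L_I$. So for $g\in\Omega$ the function $F^g(l)=F_{I,\eta}(gl)$ on $L_I/K_I=X_I\times A_I$ is annihilated by an ideal of finite codimension. In particular, it is annihilated by a non-zero polynomial in the Laplacian and is real analytic. It therefore suffices to show that $F^g$ vanishes near the base point.

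Under (2) this is the assumption. Under (1) consider the restriction of $F^g$ to $X_I$. It is annihilated by an ideal of finite codimension in $\D(X_I)$, and it has the growth required in Theorem~\ref{thm:vdBS} by part (a) of that theorem. By part (b), its expansion coefficients at $m\in M_I$ are the values $F_\xi(gm)$ with $\xi|_{\mf a_I}=\eta$. These vanish for $m$ near $e$. Part (c), applied to $X_I$, gives $F^g|_{X_I}=0$. (If $I=\emptyset$, there is nothing to prove in this step.) The same holds with $ga$ in place of $g$ for $a\in A_I$ near $e$. Hence $F^g$ vanishes near the base point.
\end{proof}

\subsection{The growth function}
For $g\in G$ and $u\in\ov{\mf a_+}$ define
\[
\Xi(g)=\{\mu\in W\lambda:g\in\supp f_{\mu-\rho}\},\qquad h(g,u)=\max_{\mu\in\Xi(g)}\Re\mu(u).
\]
The set $\Xi(g)$ is non-empty by Lemma~\ref{la:leading} and Theorem~\ref{thm:vdBS}(c). For a unit vector $u\in\mf a_{I,+}$, Theorem~\ref{thm:vdBS}(a) gives an expansion
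\begin{equation}\label{eq:radial}
e^{t\rho(u)}f_\omega(e^{tu})\sim\sum_\zeta q_\zeta(\omega,t)\,e^{\zeta t}.
\end{equation}
The $q_\zeta$ are polynomials in $t$ that depend linearly and continuously on $\omega$.

\begin{proposition}\label{prop:h}
For $g\in G$, a unit vector $u\in\ov{\mf a_+}$ and $\kappa\in\R$ the following are equivalent:
\begin{enumerate}[(1)]
\item $h(g,u)<\kappa$;
\item $g$ has a neighborhood $\Omega$ such that $q_\zeta(\omega,\cdot)=0$ whenever $\omega\in C_c^\infty(\Omega)$ and $\Re\zeta\ge\kappa$;
\item $g$ has a neighborhood $\Omega$ such that $e^{t\rho(u)}f_\omega(e^{tu})=o(e^{\kappa t})$ for all $\omega\in C_c^\infty(\Omega)$.
\end{enumerate}
Moreover, $h(g,u)$ depends only on the point $g\cdot u\in X(\infty)$.
\end{proposition}

\begin{proof}
Let $u\in\mf a_{I,+}$. By Lemma~\ref{la:leading}, (1) holds if and only if all $f_\xi$ with $\Re(\xi+\rho)(u)\ge\kappa$ vanish on one neighborhood $\Omega$ of $g$. By Lemma~\ref{la:wall} this is equivalent to the vanishing of all $f_{I,\eta}$ with $\Re(\eta+\rho)(u)\ge\kappa$ on $\Omega$, and also to their vanishing on $\Omega L_I$. This shows that (1) implies (2), and that $h(gl,u)=h(g,u)$ for $l\in L_I$.

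Conversely, (2) at $t=0$ says that $\sum_{(\eta+\rho)(u)=\zeta}f_{I,\eta}=0$ on $\Omega$ if $\Re\zeta\geq\kappa$. The summands have distinct generalized weights under $R(\mf a_I)$, so each of them vanishes on $\Omega$. This gives (1). The equivalence of (2) and (3) follows from \eqref{eq:exppoly}.

It remains to prove invariance under $n\in N_I$. Since $e^{-tu}ne^{tu}\to e$, we have $e^{-tu}ne^{tu}\in\bar p_tK$ with $\bar p_t\to e$ in $\ov NA$. So $ne^{tu}\in y_te^{tu}K$, where $y_t=e^{tu}\bar p_te^{-tu}\to e$, and
\[
f_{\omega(\cdot\,n^{-1})}(e^{tu})=f_{\omega(\cdot\,y_t^{-1})}(e^{tu}).
\]
Suppose that (3) holds on $\Omega$. By the Banach--Steinhaus theorem it holds uniformly on compact subsets of $C_c^\infty(\Omega)$. As $\omega(\cdot\,y_t^{-1})\to\omega$, we obtain (3) on $\Omega n$. Hence $h(gn,u)\le h(g,u)$, and equality follows by symmetry.
\end{proof}

We write $h(v)$ or $h_f(v)$ for the resulting function on $X(\infty)$.

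\begin{theorem}\label{thm:hemisphere}
Let $f\in E_\lambda^*\smallsetminus\{0\}$ and $s=\|\Re\lambda\|$. If $s=0$, then $h=0$. If $s>0$, there is a point $z\in X(\infty)$ of type $\Re\lambda$ such that
\[
h(v)\ge s\cos\angle(z,v)\qquad\text{for all }v\in X(\infty).
\]
\end{theorem}

\begin{proof}
The first claim is clear, so let $s>0$. The expansion of $\phi_\lambda$ has a non-zero coefficient at an exponent $\mu-\rho$, where $\mu\in W\lambda$ and $\Re\mu\in\ov{\mf a_+}$. For generic $\lambda$ this coefficient is Harish-Chandra's $\mathbf c$-function, and for arbitrary $\lambda$ see \cite[Thm.~2.11]{NPP14}. If $\omega$ is right $K$-invariant, the mean value property gives $f_\omega=(\int\omega f)\,\phi_\lambda$. Choosing $\omega$ with $\int\omega f\neq0$ shows that $f_{\mu-\rho}\ne0$. Take $g\in\supp f_{\mu-\rho}$ and put $z=g\cdot(\Re\mu/s)$. Then $h(z)=s$.

Now consider an apartment containing $z$ and $v$. On each of its closed chambers $h$ is a maximum of linear forms of norm $s$. So on this chamber $\arccos(h/s)$ is a minimum of distance functions, and hence $1$-Lipschitz. By Proposition~\ref{prop:h} the expressions for different chambers agree on common faces. If $r\geq2$, a shortest arc from $z$ to $v$ is a finite union of arcs each lying in a closed chamber. Therefore $\arccos(h(v)/s)\le\angle(z,v)$. If $r=1$, this inequality is trivial.
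\end{proof}

\section{Absence of eigenvalues and of singular spectrum}\label{sec:absence}

Put $T(O,u)=\bigcup_{t\geq0}Oe^{tu}o$. The wandering directions are precisely the points $g\cdot u$ with $u\in\ov{\mf a_+}$ and $g\in O$, where $O$ is small and $T(O,u)$ meets only finitely many of its $\G$-translates.

\subsection{Growth in wandering directions}

\begin{proposition}\label{prop:wandering}
\begin{enumerate}[(a)]
\item If $f\neq0$ is a joint $L^2$-eigenfunction, then $h_f(v)<0$ for every wandering direction $v$.
\item In the situation of Lemma~\ref{la:gen}, $\nu$-almost every $\lambda$ has the property that $h_{f_\lambda}(v)\le0$ for all wandering directions $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $v=g\cdot u$ and $O$ be as above, and let $\omega\in C_c^\infty(O)$. Choose $k$ as in Lemma~\ref{la:test}(a) with $\hat k(\lambda)\ne0$. The function $f$ is square integrable on $T(O,u)$. The functions $\Psi_t$ are bounded in $L^2$, and their supports lie in $T(O,u)$ and leave every compact set. Hence $\int f\Psi_t\to0$. By \eqref{eq:pairing} and Proposition~\ref{prop:h} we get $h_f(v)<0$.

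(b) Fix a countable basis of the topology of $G$ consisting of small sets. For $O$ in this basis and $n_0\in\N$, let $\mathcal W(O,n_0)$ be the set of unit vectors $u\in\ov{\mf a_+}$ for which $T(O,u)$ meets at most $n_0$ of its translates. Let $u\in\mathcal W(O,n_0)$ and $\omega\in C_c^\infty(O)$, and let $k$ be as in Lemma~\ref{la:test}(a). By \eqref{eq:fold}, \eqref{eq:bessel}, \eqref{eq:pairing} and Lemma~\ref{la:test}(b),
\[
\sup_{t\ge0}\int|\hat k(\lambda)|^2\,\big|e^{t\rho(u)}(f_\lambda)_\omega(e^{tu})\big|^2d\nu(\lambda)<\infty .
\]
Integrate against $(1+t)^{-2}dt$ and let $k$ run through an approximate identity. We find that, for almost all $\lambda$, the expansion \eqref{eq:radial} of $f_\lambda$ has no term with $\Re\zeta>0$.

Outside one null set this holds for all $O$ and $n_0$, all $u$ in a countable dense subset of $\mathcal W(O,n_0)$, and all $\omega$ in a countable dense subset of $C_c^\infty(O)$. Continuity in $\omega$ and Proposition~\ref{prop:h} give $h_{f_\lambda}(g,u)\le0$ for these $u$ and all $g\in O$. Continuity of $h(g,\cdot)$ extends this to all $u\in\mathcal W(O,n_0)$.
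\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Part (i) follows from Lemma~\ref{la:gen}, Theorem~\ref{thm:hemisphere} and Proposition~\ref{prop:wandering}(a).

We turn to (ii). Wandering points form an open set and regular points are dense in $X(\infty)$. Together with Lemma~\ref{la:flag}, this shows that either hypothesis provides a wandering point $g\cdot u$ of $X\cup X(\infty)$ with $u\in\mf a_+$. Let $\mathcal U$ be an open neighborhood of it that meets only $n_0$ of its translates. Choose a small set $O\ni g$ with $O\cdot u\subset\mathcal U$. For $\omega\in C_c^\infty(O)$ and \emph{every} $k\in\mathcal K$, the support of $\Psi_t$ then lies in $\mathcal U$ for large $t$.

Let $\varphi$, $\nu$ and $f_\lambda$ be as in Lemma~\ref{la:gen}, and put
\[
B_\omega(\lambda)=\liminf_{T\to\infty}\frac1T\int_T^{2T}\big|e^{t\rho(u)}(f_\lambda)_\omega(e^{tu})\big|^2dt\in[0,\infty],
\]
where $T$ runs through the integers. By Fatou's lemma, \eqref{eq:fold}, \eqref{eq:bessel}, \eqref{eq:pairing} and Lemma~\ref{la:test}(c),
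\begin{equation}\label{eq:key}
\int|\hat k|^2B_\omega\,d\nu\le n_0C_\omega\int_{i\mf a^*}|\hat k|^2\qquad\text{for all }k\in\mathcal K .
\end{equation}
Let $a$ be the Fourier--Laplace transform of a function in $C_c^\infty(\mf a)$, chosen such that $a\geq0$ on $i\mf a^*$ and $a\geq1$ on the unit ball of $i\mf a^*$. For $\lambda_0\in i\mf a^*$ and $\delta>0$ there is $k\in\mathcal K$ with $\hat k(\lambda)=\sum_{w\in W}a((w\lambda-\lambda_0)/\delta)$. By \eqref{eq:key}, the measure $B_\omega\nu$ gives mass at most $C\delta^r$ to the ball of radius $\delta$ around $\lambda_0$ in $i\mf a^*$, with $C$ independent of $\lambda_0$ and $\delta$. So $B_\omega\nu$ is absolutely continuous on $i\mf a^*$.

For $\lambda\in i\mf a^*$ we have $h_{f_\lambda}(g,u)=0$. By Proposition~\ref{prop:h}, some $\omega\in C_c^\infty(O)$ has a non-zero term with $\Re\zeta\ge0$ in \eqref{eq:radial}. By continuity $\omega$ can be taken from a fixed countable dense set, and $B_\omega(\lambda)>0$ by \eqref{eq:exppoly}. Thus countably many of the sets $\{B_\omega>0\}$ cover $\nu$-almost all of $i\mf a^*$. Hence $\nu$ is absolutely continuous on $i\mf a^*$. Since $\varphi$ was arbitrary, the proof is complete.\qed

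\section{Examples}\label{sec:examples}

\subsection{Selfjoinings}
Let $X=X_1\times X_2$, and suppose that the projection of $\G$ to the first factor has finite kernel and discrete image. A tube around a ray in the $X_2$-direction has bounded projection to $X_1$. So every point of $X_2(\infty)$ is a wandering direction. Every apartment contains two antipodal such points, and they cannot both be at distance more than $\pi/2$ from a point of that apartment. By Theorem~\ref{thm:main}(i) there are no joint $L^2$-eigenvalues. For principal eigenvalues this was shown in \cite{WW23}.

\subsection{Transverse subgroups}\label{sec:transverse}
Let $\iota$ be the opposition involution and $\emptyset\neq\Theta=\iota\Theta\subset\Pi$. Put $I=\Pi\smallsetminus\Theta$ and fix a unit vector $\theta=\iota\theta\in\mf a_{I,+}$. Write $\gamma=k_\gamma e^{\mu_+(\gamma)}l_\gamma$ for a Cartan decomposition. The \emph{limit set} $\Lambda\subset X(\infty)$ consists of the limits of $k_{\gamma_n}\cdot\theta$ along sequences of distinct $\gamma_n\in\G$.

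The group $\G$ is \emph{$\Theta$-transverse} if $\alpha(\mu_+(\gamma))\to\infty$ as $\gamma\to\infty$ for each $\alpha\in\Theta$, and distinct points of $\Lambda$ have Tits distance $\pi$. See \cite{KLP17,CZZ24} for this notion and for the fact that Anosov and relatively Anosov subgroups are transverse.

From now on let $\G$ be $\Theta$-transverse. We may assume that $\G$ is non-trivial, so that $\Lambda\ne\emptyset$. The balls
\[
B(q)=\{v\in X(\infty):\angle(q,v)<\pi/2\},\qquad q\in\Lambda,
\]
are pairwise disjoint. Part (b) of the next lemma is due to Kapovich, Leeb and Porti \cite{KLP18}. Part (a) is a variant that allows equality, which is essential for us.

\begin{lemma}\label{la:domain}
Let $v\in X(\infty)$.
\begin{enumerate}[(a)]
\item If $\angle(v,q)\ge\pi/2$ for all $q\in\Lambda$, then $v$ is a wandering direction.
\item If $\angle(v,q)>\pi/2$ for all $q\in\Lambda$, then every chamber containing $v$ is wandering in $G/P$.
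\end{enumerate}
\end{lemma}

\begin{proof}
Consider distinct elements $\gamma_n=k_ne^{H_n}l_n$ of $\G$ with $k_n\to k$ and $l_n\to l$. Then $q^+=k\cdot\theta$ and $q^-=l^{-1}\cdot(-\theta)$ belong to $\Lambda$. Let $p$ be the antipode of $q^-$ in an apartment containing $q^-$ and $v$, so that $\angle(p,v)=\pi-\angle(q^-,v)$. Let $y_n\to e$ in $G$ and put $p_n=y_np$. The point $lp$ is antipodal to $e\cdot(-\theta)$. Hence $l_np_n=\bar n_n\cdot\theta$ for large $n$, with $\bar n_n$ bounded in $\ov N_I$. Since $e^{H_n}\bar n_ne^{-H_n}\to e$, we obtain
\begin{equation}\label{eq:attract}
\gamma_np_n\to q^+ .
\end{equation}

(b) If a chamber containing $v$ is not wandering, we can choose $\gamma_n$ and $y_n$ as above with $\gamma_ny_nv\to v$. Lower semicontinuity gives $\angle(q^+,v)\le\angle(p,v)<\pi/2$, a contradiction.

(a) Let $b_q$ be the Busemann function of $q\in X(\infty)$ vanishing at $o$. It is $1$-Lipschitz, and $b_{gq}(gx)=b_q(x)-b_q(g^{-1}o)$. We have $b_{e\cdot\theta}+b_{e\cdot(-\theta)}\ge0$, and the second summand is $\ov N$-invariant. Therefore
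\begin{equation}\label{eq:buse}
b_{\bar n\cdot\theta}(e^Yo)\ge-\langle\theta,Y\rangle-d(o,\bar no)\qquad(\bar n\in\ov N,\ Y\in\mf a).
\end{equation}
Let $c$ be a ray ending at $v$. If $v$ is not a wandering direction, we find $\gamma_n$ as above, $y_n,y_n'\to e$ and $t_n,t_n'\geq0$ with
\[
\gamma_ny_nc(t_n)=y_n'c(t_n').
\]
Since $\angle(p,v)\le\pi/2$, the function $b_p$ is bounded above along $c$. So $b_{p_n}(y_nc(t_n))$ is bounded above. By \eqref{eq:buse},
\[
b_{p_n}(\gamma_n^{-1}o)=b_{\bar n_n\cdot\theta}(e^{-H_n}o)\ge\langle\theta,H_n\rangle-C\to\infty .
\]
It follows that $b_{\gamma_np_n}(y_n'c(t_n'))\to-\infty$. Put $p_n'=(y_n')^{-1}\gamma_np_n$. Then $b_{p_n'}(c(t_n'))\to-\infty$, and $p_n'\to q^+$ by \eqref{eq:attract}.

On the other hand, write $q^+=g\cdot\theta$ and $v=g\cdot u'$. By assumption $\langle\theta,u'\rangle\le0$. For large $n$ we have $p_n'=g\bar n_n'\cdot\theta$ with $\bar n_n'\to e$ in $\ov N$. Moreover, $c(t)$ stays at bounded distance from $ge^{tu'}o$. So \eqref{eq:buse} shows that $b_{p_n'}(c(t_n'))$ is bounded below, a contradiction.
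\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transverse}(i)]
Suppose that there is a joint $L^2$-eigenvalue. By Theorem~\ref{thm:main}(i), some apartment contains a closed hemisphere without wandering directions. By Lemma~\ref{la:domain}(a) this hemisphere is covered by the disjoint Tits-open sets $B(q)$, $q\in\Lambda$. Since $r\ge2$, it is connected and thus lies in a single $B(q)$. But for $r\geq2$ it also contains two points at distance $\pi$, which is impossible in $B(q)$.
\end{proof}

For part (ii) we need a wandering chamber that reaches into $B(q)$.

\begin{lemma}\label{la:roots}
Let $G$ be simple with $r\ge3$ and let $\Theta$ be non-exceptional. Then some $\mu\in W\theta$ has at least one positive and at least two negative coefficients in the basis $\Pi$.
\end{lemma}

\begin{proof}
Call $\mu$ mixed if it has coefficients of both signs, that is, if $\mu^\perp$ meets $\mf a_+$. The vector $\theta$ is not a multiple of a root, so $\theta^\perp$ meets an open Weyl chamber and some $\mu\in W\theta$ is mixed.

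Suppose that the claim fails. As $W\theta=-W\theta$, every mixed element of $W\theta$ then has exactly two non-zero coefficients. Write $\mu=a\beta-b\alpha$ with $a,b>0$. For $\delta\in\Pi\smallsetminus\{\alpha,\beta\}$ the reflection $s_\delta\mu$ is mixed, which forces $\langle\mu,\delta\rangle=0$. So $\alpha$ and $\beta$ have the same neighbors among the other nodes of the Dynkin diagram. This diagram is a tree with at least three nodes. Hence $\alpha$ and $\beta$ are two leaves attached to the same node.

This leaves type $D_n$ with $n\geq3$, where $\mu$ is proportional to $e_n$ up to diagram automorphisms, and the types $B_3,C_3,BC_3$, where $\mu$ is proportional to $-e_1+e_2+e_3$. In each case $\Theta$ is exceptional.
\end{proof}

\begin{lemma}\label{la:split}
Under the assumptions of Lemma~\ref{la:roots}, for each $q_0\in\Lambda$ there is a wandering chamber $\sigma\in G/P$ such that $\sigma(u)\in B(q_0)$ for some $u\in\mf a_+$.
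\end{lemma}

\begin{proof}
Let $q$ have type $\theta$. The \emph{position} of a chamber $\sigma$ relative to $q$ is the unique $\mu'\in W\theta$ with $\cos\angle(\sigma(u),q)=\langle\mu',u\rangle$ for all unit vectors $u\in\ov{\mf a_+}$. We use the following consequence of the Bruhat decomposition. Consider the infinitely many chambers that share with $\sigma$ the face $\{\alpha=0\}$, where $\alpha\in\Pi$. If $\langle\mu',\alpha\rangle>0$, then $\sigma$ is the only one in position $\mu'$. If $\langle\mu',\alpha\rangle<0$, all but one of them are in position $\mu'$.

Take $\mu$ from Lemma~\ref{la:roots} and write $\mu=\mu^+-\mu^-$ according to the signs of the coefficients. Since $\langle\mu,\mu^-\rangle<0$, some $\alpha\in\Pi$ occurring in $\mu^-$ has $\langle\mu,\alpha\rangle<0$. Let $\beta\ne\alpha$ be another simple root occurring in $\mu^-$, and let $u_\beta\in\ov{\mf a_+}$ be the unit vector annihilated by $\Pi\smallsetminus\{\beta\}$. Then $\alpha(u_\beta)=0$ and $\langle\mu,u_\beta\rangle<0$.

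Choose distinct chambers $\sigma_1,\sigma_2$ in position $\mu$ relative to $q_0$ that share the face $\{\alpha=0\}$. Both have regular points in $B(q_0)$, because $\mu$ has a positive coefficient. We show that one of them is wandering.

Choose a unit vector $u_0\in\mf a_+$ that is orthogonal to $\mu$, but to no element of $W\theta\smallsetminus\{\pm\mu\}$. Choose a unit vector $u\in\mf a_+$ with $\langle\mu,u\rangle<0$, so close to $u_0$ that each of these other elements has the same sign on $u$ as on $u_0$.

Suppose that $\sigma_j$ is not wandering. By Lemma~\ref{la:domain}(b) there is $q_j\in\Lambda$ relative to which $\sigma_j$ has a position $\mu_j$ with $\langle\mu_j,u\rangle\ge0$. Then $\mu_j\neq\mu$, so $q_j\ne q_0$ and $\angle(q_j,q_0)=\pi$. Since $\angle(\sigma_j(u_0),q_0)=\pi/2$, the triangle inequality gives $\langle\mu_j,u_0\rangle\le0$. By the choice of $u_0$ and $u$ this forces $\mu_j=-\mu$.

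If neither chamber is wandering, the common point $\sigma_1(u_\beta)=\sigma_2(u_\beta)$ lies in $B(q_1)\cap B(q_2)$. Hence $q_1=q_2$. Then $\sigma_1$ and $\sigma_2$ are both in position $-\mu$ relative to $q_1$, although $\langle-\mu,\alpha\rangle>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transverse}(ii)]
Suppose that some $\nu=\langle\sE(\cdot)\varphi,\varphi\rangle$ gives positive mass to $\{\Re\lambda\ne0\}$. By Theorem~\ref{thm:hemisphere} and Proposition~\ref{prop:wandering}(b) there is $z\in X(\infty)$ such that no wandering direction has distance less than $\pi/2$ from $z$. By Lemma~\ref{la:domain}(a), $z\in B(q)$ for some $q\in\Lambda$.

In an apartment containing $z$ and $q$, the open hemisphere around $z$ is connected and covered by the disjoint balls $B(q')$, $q'\in\Lambda$. So it lies in the open hemisphere around $q$, and therefore $z=q$. But by Lemmas~\ref{la:split} and~\ref{la:flag} the ball $B(q)$ contains a wandering direction. This contradiction shows that $\sE$ is carried by $i\mf a^*$.

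By Lemma~\ref{la:split} and Theorem~\ref{thm:main}(ii), $\sE$ is absolutely continuous. So is its image under $\lambda\mapsto\|\rho\|^2+\|\lambda\|^2$, which is the spectral measure of the Laplacian.
\end{proof}

\subsection{Tempered subgroups}
For tempered subgroups a growth condition can replace the dynamical hypothesis. Recall Quint's growth indicator function $\psi_\G$ \cite{Qui02}. For a unit vector $u$, the value $\psi_\G(u)$ is the infimum of all $\tau$ such that $\sum_{\mu_+(\gamma)\in\mathcal C}e^{-\tau\|\mu_+(\gamma)\|}$ converges for some open cone $\mathcal C\ni u$. It is upper semicontinuous, and $L^2(\G\bs G)$ is tempered if and only if $\psi_\G\le\rho$ \cite{LWW}.

\begin{proposition}\label{prop:tempered}
If $\psi_\G\le\rho$, and $\psi_\G(u)<\rho(u)$ for some unit vector $u\in\ov{\mf a_+}$, then there are no joint $L^2$-eigenvalues on $\G\bs X$.
\end{proposition}

\begin{proof}
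By semicontinuity we may take $u\in\mf a_+$. Let $\varphi\in C_c^\infty(\G\bs X)$, and view its spectral measure $\nu$ as a $W$-invariant measure on $i\mf a^*$. All moments of $\nu$ are finite. Consider
\[
m(H)=\langle\varphi(\,\cdot\,e^H),\varphi\rangle_{L^2(\G\bs G)}=\int\phi_\lambda(e^H)\,d\nu(\lambda).
\]
Unfolding gives $|m(H)|\le C\sum_\gamma\operatorname{vol}\{x\in Q:\gamma xe^H\in Q\}$ for a compact set $Q\subset G$. Only those $\gamma$ with $\mu_+(\gamma)$ at bounded distance from $H$ contribute. Each volume is $O(e^{-2\rho(H)})$, as one sees by covering $Q$ with small sets and changing variables as in Lemma~\ref{la:test}. Hence $e^{\rho(H)}m(H)$ decays exponentially in a narrow open cone $\mathcal C$ around $u$.

For $H\in\mathcal C$ and regular $\lambda\in i\mf a^*$, Harish-Chandra's estimate \cite[\S5.9]{GV88} gives
\[
\Big|e^{\rho(H)}\phi_\lambda(e^H)-\sum_{w\in W}\mathbf c(w\lambda)e^{w\lambda(H)}\Big|\le C(1+\|\lambda\|)^Ce^{-\varepsilon\|H\|}.
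\]
Let $\varpi$ be the product of the indivisible positive roots. Then $\mathbf b=\varpi\mathbf c$ is continuous, polynomially bounded and nowhere zero on $i\mf a^*$. Convolve the last estimate in $H$ with $\varpi(\partial)a$, where $a\in C_c^\infty(\mf a)$. The result extends to singular $\lambda$ by continuity. Integrating against $\nu$, we find that
\[
\int\mathbf b(\lambda)\tilde a(\lambda)e^{\lambda(H)}d\nu(\lambda),\qquad\tilde a(\lambda)=\int_{\mf a} a(Y)e^{-\lambda(Y)}dY,
\]
tends to zero as $H\to\infty$ in a smaller cone. Multiply by $e^{-\lambda_0(H)}$ and average over larger and larger balls in this cone, as in Wiener's lemma. This gives $\mathbf b(\lambda_0)\tilde a(\lambda_0)\nu(\{\lambda_0\})=0$. Hence $\nu$ has no atoms, and neither has $\sE$.
\end{proof}

By \cite[Thm.~1.1]{Wol25}, the hypothesis holds for every discrete subgroup whose limit cone meets each of the cones $\R_{\ge0}u_\alpha+\R_{\ge0}u_{\iota\alpha}$, $\alpha\in\Pi$, only in $0$. Here the $u_\alpha$ span the extremal rays of $\ov{\mf a_+}$.

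\subsection{A surface of infinite area}\label{sec:surface}
We conclude with the counterexample announced in the introduction. It rests on the standard device of doubling a Dirichlet problem.

\begin{proposition}
There is a complete hyperbolic surface of infinite area whose Laplacian has an $L^2$-eigenvalue larger than $1/4$.
\end{proposition}

\begin{proof}
In the upper half plane let $D_0$ be the ideal polygon with vertices $\pm2^n$, $n\in\mathbb Z$. Let $D\supset D_0$ be obtained by adding finitely many vertices in $(1,2)$. Let $\varrho$ be the signed distance to the imaginary axis. The positive function $\cosh^{-1/2}\varrho$ is annihilated by $\Delta-\frac14(1+\cosh^{-2}\varrho)$. Therefore
\begin{equation}\label{eq:hardy}
\int|\nabla f|^2\ge\frac14\int(1+\cosh^{-2}\varrho)|f|^2\qquad(f\in H^1_0(D)).
\end{equation}

At the vertices of $D_0$ choose disjoint cusp sectors, invariantly under $z\mapsto2z$, each isometric to a set $\{0<x<1,\ y>y_0\}$ with $y_0\geq1$. On the rest of $D_0$ we have $|\varrho|\le R$ for some $R$. For $D$ keep the sectors at the vertices outside $[1,2]$, and choose sufficiently deep ones at the vertices in $[1,2]$. Let $S$ be the union of the sectors of $D$. The Poincar\'e inequality in the variable $x$ gives $\int|\nabla f|^2\ge\int_S|f|^2$.

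Outside $S$ and a compact subset of $\ov D$ we have $|\varrho|\le R$. So a convex combination of the two inequalities gives $\int|\nabla f|^2\ge a\int|f|^2$ for all $f$ supported outside this compact set, with a constant $a>1/4$ depending only on $R$. Hence the essential spectrum of the Dirichlet Laplacian on $D$ lies in $[a,\infty)$.

The first Dirichlet eigenvalue of a hyperbolic disc tends to $1/4$ as the radius tends to infinity. Choose the new vertices such that $D$ contains a disc whose first eigenvalue is less than $a$. Then the bottom of the Dirichlet spectrum of $D$ is an eigenvalue, and it exceeds $1/4$ by \eqref{eq:hardy}. The double of $\ov D$ along its geodesic boundary is a complete hyperbolic surface of infinite area. The odd extension of the Dirichlet eigenfunction is an $L^2$-eigenfunction on it.
\end{proof}

Products of this surface with itself are locally symmetric spaces of infinite volume and arbitrary rank that have a principal joint $L^2$-eigenvalue.

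\end{document}
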